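# A short proof of the ladder-cost theorem for random walks in Lévy random media, with the exact tail exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianchi, Cristadoro and Pozzoli estimated the tail of the cost that a symmetric heavy-tailed random walk collects from a random scenery on the bonds of $\mathbb Z$, up to a ladder time. We give a short proof of their theorem, including its explicit asymptotic constant, its logarithmic corrections and its extension to all ladder times. The proof rests on one observation: the cost collected in a fixed time window is independent of the earlier steps of the walk. The same observation gives the exact tail exponent, which their bounds left open.

## 1. The problem and the results

### The model

Let $S_j=\xi_1+\dots+\xi_j$ be a random walk on $\mathbb Z$ with i.i.d. symmetric steps in the normal domain of attraction of a $\beta$-stable law, $0<\beta<2$. With $\varphi(t)=\mathbb E e^{it\xi_1}$, this means that for some $c,\nu>0$,
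$$
\mathbb P(\xi_1>x)\sim cx^{-\beta}\quad(x\to\infty),\qquad 1-\varphi(t)\sim\nu|t|^\beta\quad(t\to0).
$$
The ladder times are $T_0=0$ and $T_n=\min\{j>T_{n-1}:S_j>S_{T_{n-1}}\}$. Throughout, we fix $n\ge1$ and write
$$
\tau=T_n,\qquad T=T_1,\qquad H=S_T .
$$

Bond $k$ joins $k-1$ to $k$. Crossing it costs $\zeta_k^+$ to the right and $\zeta_k^-$ to the left. A jump crosses every bond between its endpoints, and $C_j$ is the total cost of the first $j$ jumps. The scenery $(\zeta^+,\zeta^-)$ is independent of $S$.

Put $\zeta^0_k=(\zeta^+_k+\zeta^-_k)/2$. Each of the sequences $\zeta^+$ and $\zeta^0$ is assumed i.i.d. and nonnegative, and they may depend on each other. (For nonpositive sceneries, replace $C$ by $-C$.) Each of the two laws is of one of the following types:

- its tail is asymptotic to $cx^{-\gamma}$ with $c>0$ and $0<\gamma\le1$, and we set $\hat\gamma=\gamma$;
- it has a finite positive mean, which we record as $\gamma>1$, and we set $\hat\gamma=1$;
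- it is concentrated at zero, and we set $\gamma=\hat\gamma=\infty$.

These types include every nonnegative law in the normal domain of attraction of a stable law, degenerate or not. We call the two indices $\gamma_+$ and $\gamma_0$, and exclude the trivial case $\zeta^+\equiv\zeta^0\equiv0$. Set
$$
\rho_+=\frac{\hat\gamma_+\beta}{2},\qquad \rho_0=\frac{\hat\gamma_0\min(1,\beta)}{2}.
$$

### What was known

The following statement combines Theorem 2.2 of [1] with its extended version in [1, §3.2].

**Theorem A (Bianchi, Cristadoro, Pozzoli).** *There are slowly varying functions $K,K_1,K_2$ such that, as $x\to\infty$:*

1. *If $\rho_+<\rho_0$, then $\mathbb P(C_\tau>x)\sim nK(x)x^{-\rho_+}$.*
2. *If $\rho_+\ge\rho_0$, then $\mathbb P(C_\tau>x)\le nK_2(x)x^{-\rho_0}$.*
3. *If $\rho_+\ge\rho_0$ and $\beta\ge1$, then $\mathbb P(C_\tau>x)\ge nK_1(x)x^{-\min\{\rho_+,\hat\gamma_0,1/2\}}$.*

The extended version assumes $\gamma_+,\gamma_0\ne1$ and identifies these functions. There $K$ is an explicit constant, and $K_2$ is constant apart from a factor $\sqrt{\log x}$ when $\beta=1$. The function $K_1$ is constant unless the exponent in part 3 is $1/2$. In that case it has a factor $\sqrt{\log x}$ if $\beta=1$, and a factor $\log x$ if $\gamma_0=1/2$.

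I know of no proof other than the one in [1]. The later paper [4] treats costs with i.i.d. increments.

### What is new

For a random variable $X\ge0$, write $\psi_X(s)=1-\mathbb Ee^{-sX}$. Since $\psi_X(s)=s\int_0^\infty e^{-sx}\mathbb P(X>x)\,dx$, as $s\downarrow0$ we have
$$
\psi_X(s)\sim
\begin{cases}
s\,\mathbb EX & \text{if } 0<\mathbb EX<\infty,\\
c\,s\log(1/s)&\text{if }\mathbb P(X>x)\sim c/x,\\
c\,\Gamma(1-\gamma)s^\gamma&\text{if }\mathbb P(X>x)\sim cx^{-\gamma},\ 0<\gamma<1.
\end{cases}\tag{1}
$$
Let $J_j=\max(-\xi_j,0)$ be the number of bonds that step $j$ crosses to the left. Let $\psi_+,\psi_0,\psi_J$ be the functions $\psi_X$ for $X=\zeta_1^+,\zeta_1^0,J_1$. Define
$$
\Phi=\exp\sum_{j\ge1}\frac{\mathbb P(S_j=0)}{2j},\qquad
a(x)=\frac{\Phi\sqrt\nu}{\Gamma(1-\rho_+)}\,\psi_+(1/x)^{\beta/2},\qquad
b(x)=\sqrt{\psi_J\big(\psi_0(1/x)\big)},
$$
with $a=0$ if $\zeta^+\equiv0$. We shall see that $\Phi<\infty$. By (1), $a$ and $b$ are regularly varying with indices $-\rho_+$ and $-\rho_0$, unless they vanish identically.

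We write $f\lesssim g$ if $f\le cg$ for all large values of the argument, where $c$ depends only on the laws of the step and the scenery. In particular, **$c$ does not depend on $n$**, although the threshold may. We write $f\asymp g$ if $f\lesssim g\lesssim f$.

**Theorem 1.** *Let $0<\beta<2$.*

*(i) If $\rho_+<\rho_0$, then $\mathbb P(C_\tau>x)\sim n\,a(x)$.*

*(ii) If $\zeta^0\not\equiv0$, then*
$$
n\Big[a(x)+\psi_0(1/x)^{\beta/2}+\psi_J(1/x)^{1/2}\Big]\ \lesssim\ \mathbb P(C_\tau>x)\ \lesssim\ n\big[a(x)+b(x)\big].
$$

Theorem 1 contains Theorem A. By (1), statement (i) gives part 1 with the constant of [1]. The upper bound in (ii) gives part 2 with the stated $K_2$. The three terms of the lower bound give the three exponents in part 3:

- The first has exponent $\rho_+$.
- The second has exponent $\hat\gamma_0\beta/2<\hat\gamma_0$, so it exceeds $x^{-\hat\gamma_0}$ times any power of $\log x$. This covers the corrections at $\gamma_0=1/2$.
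- The third is of order $x^{-1/2}$ if $\beta>1$, and of order $x^{-1/2}\sqrt{\log x}$ if $\beta=1$.

The main contribution is the proof of Theorem 1, which is all of Section 2. The proof in [1] develops a generalized Spitzer–Baxter identity and uses it to analyze the path length at time $T$, together with its sum and difference with $H$. It then uses local times, a covariance estimate, tail asymptotics for products, and a Tauberian theorem for dominated variation. Our proof needs none of these, and it treats all parameter values and all $n$ together.

Section 3, which is not needed for Theorem 1, closes the gap between the exponents in Theorem A. Put
$$
\theta=\begin{cases}\dfrac{\beta\gamma_0}{2(1-\gamma_0+\beta\gamma_0)}&\text{if }\beta>1\text{ and }\gamma_0<1,\\[2mm] \rho_0&\text{otherwise.}\end{cases}
$$

**Theorem 2.** *In all cases, $\mathbb P(C_\tau>x)=x^{-\min(\rho_+,\theta)+o(1)}$. If none of $\beta,\gamma_+,\gamma_0$ equals $1$, then*
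$$
\mathbb P(C_\tau>x)\asymp n\,x^{-\min(\rho_+,\theta)}.
$$
*Moreover, $\mathbb P(C_\tau>x)\sim n\,a(x)$ whenever $\rho_+<\theta$.*

## 2. Proof of Theorem 1

We use two textbook results.

**The classical Spitzer–Baxter identity** [8, §17]. For $0\le z<1$ and $0<r\le1$,
$$
1-\mathbb E[z^Tr^H;\,T<\infty]=\exp\Big(-\sum_{j\ge1}\frac{z^j}{j}\,\mathbb E[r^{S_j};\,S_j>0]\Big).
$$

**Karamata's Tauberian theorem** [3, Corollary 8.1.7]. If $\psi_X$ is regularly varying at $0$ with index $\rho\in(0,1)$, then $\mathbb P(X>x)\sim\psi_X(1/x)/\Gamma(1-\rho)$.

The function $1-e^{-u}$ is subadditive on $[0,\infty)$, and $\min(1,u)\le2(1-e^{-u})$. Hence, for nonnegative variables with any dependence,
$$
\psi_{\sum_iX_i}\le\sum_i\psi_{X_i},\qquad \mathbb P(X\ge x)\le2\psi_X(1/x).\tag{2}
$$

### Step 1. The walk alone

The next lemma is classical fluctuation theory (see [7, 8]). We include a proof for completeness.

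**Lemma 3.** *We have $\Phi<\infty$ and*
$$
\mathbb P(\tau>l)\sim\frac{n\Phi}{\sqrt{\pi l}}\quad(l\to\infty),\qquad \mathbb P(\tau\ge l)\le\frac{2n\Phi}{\sqrt l}\quad(l\ge1),\tag{3}
$$
$$
1-\mathbb E\,r^H\sim\Phi\sqrt\nu\,(1-r)^{\beta/2}\quad(r\uparrow1).\tag{4}
$$

*Proof.* Let $d$ be the greatest common divisor of the support of $\xi_1$. Replacing $S$ by $S/d$ replaces $H$ by $H/d$ and $\nu$ by $\nu d^{-\beta}$, which gives equivalent claims. So assume $d=1$. Then $\varphi(t)<1$ for $0<|t|\le\pi$, and therefore
$$
1-\varphi(t)=|1-e^{it}|^\beta g(t),
$$
where $g$ is continuous and positive on $[-\pi,\pi]$ and $g(0)=\nu$.

Put $G(z,r)=\sum_{j\ge1}z^j\,\mathbb E\,r^{|S_j|}/j$, with $0^0=1$. By symmetry, the Spitzer–Baxter identity reads
$$
1-\mathbb E[z^Tr^H;\,T<\infty]=e^{(G(z,0)-G(z,r))/2}.\tag{5}
$$

For $0\le r<1$, let $\mu_r$ be the Poisson kernel, that is, the probability measure on $[-\pi,\pi]$ with $\int e^{ikt}d\mu_r=r^{|k|}$. Then $\mathbb E\,r^{|S_j|}=\int\varphi^j\,d\mu_r$, so $G(z,r)=-\int\log(1-z\varphi)\,d\mu_r$ for $z<1$. Since $(1-\varphi)/2\le1-z\varphi\le2$ for $z\ge1/2$, dominated convergence extends this formula to $z=1$. Using the Fourier series $\log|1-e^{it}|=-\sum_{k\ge1}\cos(kt)/k$, we obtain
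$$
G(1,r)=-\beta\log(1-r)-\int\log g\,d\mu_r.\tag{6}
$$
Taking $r=0$ shows that $\Phi=e^{G(1,0)/2}$ is finite.

At $r=1$, the right side of (5) is $e^{G(z,0)/2}\sqrt{1-z}$. Hence $T<\infty$ almost surely, $\psi_T(s)\le\Phi\sqrt s$, and $\psi_T(s)\sim\Phi\sqrt s$. As $\tau$ is a sum of $n$ independent copies of $T$, the same holds for $\psi_\tau$ with $n\Phi$ in place of $\Phi$. Karamata's theorem and (2) now give (3).

Finally, let $z\uparrow1$ in (5) and insert (6). As $r\uparrow1$, $\mu_r$ converges weakly to the point mass at $0$, so $\int\log g\,d\mu_r\to\log\nu$. This gives (4). ∎

### Step 2. Splitting the cost

Define $V$ on $\mathbb Z$ by $V(0)=0$ and $V(k)-V(k-1)=\zeta_k^+$. Since $\zeta^-=2\zeta^0-\zeta^+$, the terms involving $\zeta^+$ telescope:
$$
C_j=V(S_j)+D_j,\qquad\text{where}\quad D_j=2\sum_{i=1}^j\ \sum_{S_i<k\le S_{i-1}}\zeta_k^0 .
$$
Thus $D$ is nondecreasing and charges only leftward crossings. With $A=V(S_\tau)\ge0$, we have
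$$
C_\tau=A+D_\tau.\tag{7}
$$
This is the splitting that [1] obtains from local times.

The variable $S_\tau$ is a sum of $n$ independent copies of $H$ and is independent of the scenery. So $\mathbb Ee^{-sA}=(\mathbb E\,r^H)^n$ with $r=1-\psi_+(s)$. If $\zeta^+\not\equiv0$, then (4) and Karamata's theorem give
$$
\mathbb P(A>x)\sim n\,a(x).\tag{8}
$$
Otherwise $A=0$.

### Step 3. Replacing $\tau$ by a deterministic time

Given the first $l$ steps, the later steps and the shifted scenery $(\zeta^0_{S_l+k})_{k\in\mathbb Z}$ have the same joint law as the original steps and $\zeta^0$. Hence
$$
D_{l+m}-D_l\ \text{ has the law of } D_m\text{ and is independent of the event }\{\tau>l\}.\tag{9}
$$
Costs in different time windows are dependent, but we never need their joint law.

**Lemma 4.** *Let $m=m(x)\to\infty$ as $x\to\infty$, and fix $\kappa>1/2$ and $q>0$.*

*(a) If $\psi_{D_j}(1/x)\le(j/m)^\kappa$ for all $j\ge1$ and all large $x$, then $\mathbb P(D_\tau>x)\lesssim n/\sqrt m$.*

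*(b) If $m$ is an integer and $\mathbb P(D_m>x)\ge q$ for all large $x$, then $\mathbb P(D_\tau>x)\gtrsim n/\sqrt m$.*

*Here the implied constants depend only on $\Phi$ and on $\kappa$ or $q$.*

*Proof.* (a) Let $\Delta_i$ be the increase of $D$ during steps $2^i,\dots,2^{i+1}-1$. Then $D_\tau\le\sum_{i\ge0}\mathbf 1_{\{\tau\ge2^i\}}\Delta_i$. By (2), (9) and (3),
$$
\mathbb P(D_\tau>x)\le2\sum_{i\ge0}\mathbb P(\tau\ge2^i)\,\psi_{D_{2^i}}(1/x)\le4n\Phi\sum_{i\ge0}2^{-i/2}\min\{1,(2^i/m)^\kappa\}.
$$
The terms decay geometrically on both sides of $2^i=m$, so the last sum is $O(m^{-1/2})$.

(b) Take $l=\lceil m/q\rceil$. On $\{\tau>l+m\}$ we have $D_\tau\ge D_{l+m}-D_l$. By (9) and (3),
$$
\begin{aligned}
\mathbb P(D_\tau>x)&\ge\mathbb P(\tau>l+m)-\mathbb P(\tau>l)\,\mathbb P(D_m\le x)\\
&\ge\frac{n\Phi}{\sqrt{\pi l}}\Big[(1+q)^{-1/2}-(1-q)+o(1)\Big].
\end{aligned}
$$
Since $(1+q)^{-1/2}\ge1-q/2$, the bracket is at least $q/2+o(1)$. ∎

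### Step 4. Three choices of $m$

Assume $\zeta^0\not\equiv0$. We show that
$$
n\Big[\psi_0(1/x)^{\beta/2}+\psi_J(1/x)^{1/2}\Big]\lesssim\mathbb P(D_\tau>x)\lesssim n\,b(x).\tag{10}
$$

*Upper bound.* Given $J_1$, the variable $D_1$ is twice a sum of $J_1$ copies of $\zeta_1^0$. By (9) and (2),
$$
\psi_{D_j}(1/x)\le j\,\psi_{D_1}(1/x)\le j\,\mathbb E\min\{1,2J_1\psi_0(1/x)\}\le4j\,b(x)^2 .
$$
Apply Lemma 4(a) with $\kappa=1$ and $m=1/(4b(x)^2)$.

For the lower bounds, note that if $X_i$ are independent copies of $X\ge0$ and $N\ge2/\psi_X(1/x)$, then Markov's inequality gives
$$
\mathbb P(X_1+\dots+X_N\le x)\le e\,\big(1-\psi_X(1/x)\big)^N\le e^{-1}<\tfrac12.\tag{11}
$$

*First lower bound: one long jump.* Let $N=\lceil2/\psi_0(1/x)\rceil$ and $m=\lceil1/\mathbb P(J_1\ge N)\rceil$, so that $m\asymp\psi_0(1/x)^{-\beta}$. With probability at least $1/2$, one of the first $m$ steps crosses at least $N$ bonds to the left. Given such a path, (11) shows that $D_m>x$ with probability at least $1/2$. Apply Lemma 4(b) with $q=1/4$.

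*Second lower bound: many crossings.* Fix $\varepsilon>0$ with $p=\mathbb P(\zeta_1^0>\varepsilon)>0$. Let $y=x/(\varepsilon p)$ and $m=\lceil2/\psi_J(1/y)\rceil$, so that $m\asymp1/\psi_J(1/x)$. The number of leftward crossings in the first $m$ steps is $L_m=J_1+\dots+J_m$. By (11), $L_m>y$ with probability at least $1/2$.

Let $W$ count those crossings whose bond has $\zeta_k^0>\varepsilon$. Then $0\le W\le L_m$ and $\mathbb E[W\mid S]=pL_m$, which imply $\mathbb P(W\ge pL_m/2\mid S)\ge p/2$. Since $D_m\ge2\varepsilon W$, we get $\mathbb P(D_m>x)\ge p/4$. Lemma 4(b) completes the proof of (10).

### Step 5. Conclusion

By (7), for $0<\eta<1$,
$$
\max\{\mathbb P(A>x),\mathbb P(D_\tau>x)\}\le\mathbb P(C_\tau>x)\le\mathbb P(A>(1-\eta)x)+\mathbb P(D_\tau>\eta x).\tag{12}
$$
Taking $\eta=1/2$ and using (8), (10) and regular variation gives (ii).

If $\rho_+<\rho_0$, then $\mathbb P(D_\tau>\eta x)=o(a(x))$ for every $\eta$. This follows from (10), and is trivial if $\zeta^0\equiv0$. Divide (12) by $n\,a(x)$, let $x\to\infty$, and then let $\eta\downarrow0$. This gives (i). ∎

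## 3. The exact exponent: proof of Theorem 2

If $\zeta^0\equiv0$, Theorem 2 follows from (8). Otherwise, by (8) and (12), it suffices to show that
$$
\mathbb P(D_\tau>x)=x^{-\theta+o(1)},\qquad\text{and}\qquad\mathbb P(D_\tau>x)\asymp n\,x^{-\theta}\ \text{ if }\beta,\gamma_0\ne1 .
$$
When $\beta\le1$ or $\hat\gamma_0=1$, both statements follow from (10) and (1).

So assume $\beta>1$ and $\gamma:=\gamma_0<1$. Then $\theta=1/(2\delta)$, where
$$
\delta=1-\frac1\beta+\frac1{\beta\gamma}.
$$
This is the scaling exponent of Kesten and Spitzer [6] for random walks in random scenery. We check both hypotheses of Lemma 4 with $m\asymp x^{1/\delta}$, using range and self-intersection estimates in the spirit of [6]. Bond local times were used for the Lévy–Lorentz gas in [2].

Let $N_j(k)$ be the number of leftward crossings of bond $k$ in the first $j$ steps. Then
$$
D_j=2\sum_kN_j(k)\zeta_k^0,\qquad L_j=\sum_kN_j(k),\qquad \mathbb EL_j=j\,\mathbb EJ_1<\infty .
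$$
Below, $c$ denotes positive constants that may change from one occurrence to the next.

**Upper bound.** Let $R_j$ be the number of bonds with $N_j(k)>0$. Then $R_j\le2\max_{i\le j}|S_i|$. Lévy's inequality states that $\mathbb P(\max_{i\le j}|S_i|>y)\le2\mathbb P(|S_j|>y)$. Together with $1-\varphi^j\le\min\{2,j(1-\varphi)\}$, it gives
$$
\mathbb ER_j\le4\,\mathbb E|S_j|=\frac8\pi\int_0^\infty\frac{1-\varphi(t)^j}{t^2}\,dt\le c\int_0^\infty\frac{\min(1,jt^\beta)}{t^2}\,dt\le c\,j^{1/\beta}.
$$
By (1), $\psi_0(s)\le cs^\gamma$ for all $s>0$. Apply (2) conditionally on $S$, and then Hölder's inequality:
$$
\psi_{D_j}(1/x)\le cx^{-\gamma}\,\mathbb E\sum_kN_j(k)^\gamma\le cx^{-\gamma}(\mathbb EL_j)^\gamma(\mathbb ER_j)^{1-\gamma}\le cx^{-\gamma}j^{\gamma\delta}.
$$
Since $\gamma\delta=\gamma+(1-\gamma)/\beta>1/2$, Lemma 4(a) applies with $\kappa=\gamma\delta$ and $m$ a constant multiple of $x^{1/\delta}$. It gives $\mathbb P(D_\tau>x)\lesssim nx^{-\theta}$.

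**Lower bound.** Gnedenko's local limit theorem [5, Theorem 4.2.1] implies
$$
\sup_k\mathbb P(S_j=k)\le c\,(j+1)^{-1/\beta}\qquad(j\ge0).
$$
Fix $i<j$. Step $i$ crosses leftward the bonds $S_i+u$ with $1\le u\le J_i$. Step $j$ crosses leftward the bonds $S_{j-1}-v$ with $0\le v<J_j$. Two such bonds coincide exactly when $S_{j-1}-S_i=u+v$, and $S_{j-1}-S_i$ is independent of $(J_i,J_j)$. The expected number of common bonds is therefore at most $c(\mathbb EJ_1)^2(j-i)^{-1/\beta}$. Hence $Q_m=\sum_kN_m(k)^2$ satisfies
$$
\mathbb EQ_m\le m\,\mathbb EJ_1+c\sum_{1\le i<j\le m}(j-i)^{-1/\beta}\le c\,m^{2-1/\beta}.
$$
By the law of large numbers and Markov's inequality, the event
$$
E_m=\{L_m\ge m\,\mathbb EJ_1/2,\ \ Q_m\le4\,\mathbb EQ_m\}
$$
has probability at least $1/2$ for large $m$.

Put $y=m^{1/(\beta\gamma)}$ and $p=\mathbb P(\zeta^0_1>y)\asymp m^{-1/\beta}$, and let $W=\sum_kN_m(k)\mathbf 1_{\{\zeta_k^0>y\}}$. Given $S$, the variable $W$ has mean $pL_m$ and variance at most $pQ_m$. On $E_m$, the Paley–Zygmund inequality gives
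$$
\mathbb P(W\ge pL_m/2\mid S)\ge\frac14\Big(1+\frac{Q_m}{pL_m^2}\Big)^{-1}\ge c .
$$
Also $D_m\ge2yW$, and $ypL_m\ge cm^\delta$ on $E_m$. So there are $c_0,q>0$ such that $\mathbb P(D_m>c_0m^\delta)\ge q$ for all large $m$. Lemma 4(b) with $m=\lceil(x/c_0)^{1/\delta}\rceil$ gives $\mathbb P(D_\tau>x)\gtrsim nx^{-\theta}$. ∎

### Application to Lévy random media

Consider a medium with i.i.d. positive gaps $\zeta_k$ of index $\gamma$. As explained in [1, §2.3], the first-ladder length of the walk on this medium is $C_T$ with $\zeta^+=\zeta^-=\zeta$. The first-passage time of the generalized Lévy–Lorentz gas is $C_T$ with $\zeta^+=0$ and $\zeta^-=2\zeta$.

In both cases $\theta\le\rho_+$, so both tails have exponent $\theta$, for every $\beta\in(0,2)$. For example, when $\beta=3/2$ and $\gamma=1/2$, both tails are of order $x^{-3/10}$. The bounds of [1] place the two exponents in $[1/4,3/8]$ and $[1/4,1/2]$, respectively.

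Theorem 2 does not identify an asymptotic constant when $\theta\le\rho_+$, and it does not determine every logarithmic factor when an index equals $1$.
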